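\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\Y{\mathcal{Y}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tors}{tors}

\title{Vanishing tori, multisections and regular homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
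We prove that if a cohomology class of degree $n+1$ on a smooth variety $B$ dies on the total space of a projective morphism $X\to B$, then its order divides the degree of every multisection over a very general $n$-dimensional complete intersection of large degree in $B$.
This is a cohomological analogue for zero-cycles of the converse theorem of Graber--Harris--Mazur--Starr, valid for all fibrations and all $n$.
The proof rests on a lifting property of vanishing tori.
As a further application of these tori, we find complete intersection fourfolds, with no odd cohomology, whose algebraically trivial one-cycles map regularly onto an abelian variety of dimension $21$.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to B$ be a projective morphism of complex varieties.
For an integral variety $Y$ over $B$, the \emph{index} $\ind(X/Y)$ is the greatest common divisor of the degrees of the multisections of $X$ over $Y$, that is, of the closed points of $X\times_B\Spec\C(Y)$.
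If $Y$ is a curve and the fibers are rationally connected, there is a section by Graber--Harris--Starr \cite{GHS}.
Graber--Harris--Mazur--Starr \cite{GHMS} proved a converse: if there are sections over all curves in $B$, then $X$ contains a subvariety dominating $B$ with rationally connected general fiber.
They deduced that an $\O$-acyclic variety over the function field of a curve need not have a rational point, which answered a question of Serre.

Their theorem gives no information on the index.
One cannot simply apply it to all symmetric powers of $X$, since the curves needed to test for sections depend on the relative dimension \cite{St}.
But it is the index that matters for the integral Hodge conjecture \cite[Theorem 7.6]{CTV}.
Esnault asked about the index of such examples, and Starr \cite{St} related her question to the existence of a cohomological obstruction.
Ottem and Suzuki \cite{OS1,OS2} then found pencils of Enriques surfaces which violate the integral Hodge conjecture, and pencils of even index.
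Like Koll\'ar's examples \cite{BCC}, these rely on a degeneration designed for the family at hand.

We show that there is a cohomological obstruction which applies to every family, over bases of every dimension.

\begin{thm}[=Theorem \ref{main'}]\label{main}
Let $n\geq 1$, and let $B$ be a smooth connected locally closed subvariety of a projective space with $\dim B>n$.
There is an integer $d_0$ with the following property.
Let $f\colon X\to B$ be any projective morphism, and let $Y\subset B$ be a very general $n$-dimensional complete intersection of hypersurfaces of degrees at least $d_0$.
Then $\ind(X/Y)$ annihilates
\[
\Ker\left(H^{i}(B,M)\to H^{i}(X,f^*M)\right)
\]
for all $i\leq n+1$ and all local systems $M$ of finitely generated abelian groups.
\end{thm}

For $i\leq n$ this follows from the Lefschetz hyperplane theorem.
The content is in degree $n+1$, where the obstruction need not be visible on $Y$: if $B$ is affine, then $H^{n+1}(Y,M)=0$.
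For a Severi--Brauer scheme and $n=2$, the theorem says that a topologically non-trivial Brauer class survives on a very general surface, which is a form of the Noether--Lefschetz theorem.
For $n=1$ it gives a general source of non-algebraic integral Hodge classes.

\begin{cor}[=Corollary \ref{ihc'}]\label{ihc}
Suppose that $n=1$, that the general fiber of $f$ is smooth, connected and $\O$-acyclic, and that some non-zero class in $H^2(B,M)$ dies on $X$.
Then $\ind(X/Y)>1$, and the integral Hodge conjecture for one-cycles fails on a smooth projective model of the generic fiber of $X\times_BY\to Y$.
\end{cor}

For Enriques surfaces the hypothesis is checked in a few lines (Example \ref{enriques}).
Theorem \ref{main} is a lower bound for the index and not a formula for it.
Its range is optimal for $n=1$, as smooth conic bundles show.
We do not know whether the range is optimal for $n\geq2$.

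Our method also applies to the second subject of \cite{OS1}.
Let $A^p(Y)$ be the group of algebraically trivial codimension $p$ cycle classes on a smooth projective variety $Y$.
Murre \cite{M} proved that the Abel--Jacobi map $\psi^p\colon A^p(Y)\to J^p_a(Y)$ is the universal regular homomorphism for $p=2$, and asked about other values of $p$.
In the counterexample of \cite{OS1} universality fails only by an isogeny, and it is restored by passing to Walker's lift of $\psi^p$ \cite{W}.
Suzuki \cite[Question 3.1]{Su} asked whether Walker's lift is always universal.
We show that a regular quotient of $A^p(Y)$ need not appear in the cohomology of $Y$ at all.

\begin{thm}[=Theorem \ref{reg'}]\label{reg}
Let $W$ be a smooth complete intersection of dimension $2p-1\geq 5$ whose Abel--Jacobi map $\psi^p_W\colon A^p(W)\to J^p(W)$ is surjective.
Let $Y\subset W$ be a very general hypersurface section of sufficiently large degree.
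Then there is a regular homomorphism
\[
\Phi\colon A^p(Y)\to J^p(W)
\]
such that $\Phi(z|_Y)=\psi^p_W(z)$ for all $z\in A^p(W)$.
\end{thm}

\begin{cor}[=Corollary \ref{four'}]\label{four}
Let $Y\subset\P^6$ be a very general complete intersection of type $(3,d)$ with $d\gg0$.
Although $Y$ has no odd cohomology, $A^3(Y)$ has a regular homomorphism onto an abelian variety of dimension $21$.
\end{cor}

Both theorems come from one observation.
When $Y$ degenerates locally to $u_0\cdots u_n=0$, a real $n$-torus in $Y$ shrinks to a point.
If its radii shrink at rationally independent rates, it avoids any given divisor, and its lifts to any algebraic cover shrink to points as well.
We show that the cones over these tori generate the same relative homology as the Lefschetz thimbles do, integrally and with any local coefficients.

Several ingredients have precedents.
Such tori are familiar in tropical geometry \cite{Mi}, and expansions in an irrational direction are used in \cite{McD}.
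For $n=1$, Lemma \ref{lift} is a topological form of the specialization argument of Gabber \cite[Appendice]{CT} and Benoist--Ottem \cite{BO}; monodromy is combined with specialization in \cite{OS2}.
With rational coefficients, Theorem \ref{reg} is an application of Nori's connectivity theorem \cite{N} in the spirit of Green--M\"uller-Stach \cite{GMS}.
The difficulty is to bound the denominators for all families of cycles at once.
Here the tori play a role like that of ordinary reduction in the work of Bloch--Esnault \cite{BE}.

In Section 2 we construct the tori and prove their lifting and generation properties.
Section 3 contains the proof of Theorem \ref{main}, and Section 4 treats regular homomorphisms.

All varieties are complex, and homology is singular homology.
We often omit pullbacks of local systems from the notation.
For a map $Z\to S$, we write $H_i(S,Z)$ for the homology of its mapping cylinder relative to $Z$.

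\section{Geometry of vanishing tori}

We use the following notation:
\begin{itemize}
\item[-] $\overline S$ is a smooth connected projective variety of dimension $n+1\geq 2$, embedded in a projective space, and $H=H^0(\overline S,\O(d))$ with $d\geq n+2$;
\item[-] $s_\infty\in H$ is a section whose reduced zero locus $D$ has simple normal crossings, and $S=\overline S-D$;
\item[-] $Y_\varphi=\{\varphi=0\}\cap S$ for $\varphi\in H$;
\item[-] $H^\circ\subset H$ is the open set of sections whose zero scheme is smooth and transverse to all strata of $D$;
\item[-] $N$ is a local system of abelian groups on $S$.
\end{itemize}
The pairs $(S,Y_\varphi)$ form a topologically locally trivial family over $H^\circ$.
Hence the groups
\[
\HH_\varphi=H_{n+1}(S,Y_\varphi;N)
\]
form a local system $\HH$ on $H^\circ$.

We recall some Picard--Lefschetz theory (see \cite[Chapters 2 and 3]{V}).
Call a section \emph{nodal} if its zero scheme is transverse to the strata of $D$ and has a single singular point, which is an ordinary double point.
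The nodal sections form a smooth dense open subset of the discriminant, which is an irreducible hypersurface in $H$.
A path in $H^\circ$ from $\varphi$ to a nodal section determines a thimble $\Delta$.
This is an $(n+1)$-disc mapping to $S$ whose boundary is a vanishing sphere $\delta\subset Y_\varphi$.
Each section $\nu$ of $N$ over $\Delta$ gives a class $\Delta\otimes\nu\in\HH_\varphi$.
The corresponding monodromy is a Dehn twist along $\delta$, and it acts on $\HH_\varphi$ by
\begin{equation}\label{PL}
x\mapsto x\pm\Delta\otimes(\partial x\cdot\delta),
\end{equation}
where the intersection number takes its values in $N|_\Delta$.

\begin{lem}\label{thimble}
A sub-local system of $\HH$ which contains $\Delta\otimes\nu$ for one thimble $\Delta$ and all $\nu$ is equal to $\HH$.
\end{lem}
\begin{proof}
The nodal sections form a connected set, so the sub-local system contains these classes for every thimble.
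For general $\varphi$, each section $\varphi-cs_\infty$ with $c\in\C$ is nodal or lies in $H^\circ$.
Indeed, a general line in the direction $s_\infty$ misses any given subset of codimension two, and all these sections have the same restriction to $D$.
Therefore $\varphi/s_\infty\colon S\to\C$ has only non-degenerate critical points, and it extends to a proper map over $\C$ whose boundary is a relative normal crossing divisor.
It follows that $S$ is obtained from $Y_\varphi$, up to homotopy, by attaching thimbles.
\end{proof}

We now construct the tori.
Choose a point $o\in S$ and linear forms $\ell,\ell_0,\dots,\ell_n$ such that the functions $x_i=\ell_i/\ell$ are local coordinates centered at $o$.
After rescaling the $\ell_i$, they identify a small relatively compact neighbourhood $U\subset S-\{\ell=0\}$ of $o$ with the ball of radius $2$.
Put
\[
P=\ell_0\cdots\ell_n\,(\ell-\ell_0-\dots-\ell_n)\,\ell^{\,d-n-2}\in H.
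\]
For $Q\in H$ close to $\ell^d$, consider the pencil $\varphi_t=P-tQ$.
We write $Y_t=Y_{\varphi_t}$ and $F=P/Q$, so that $Y_t\cap U=\{F=t\}$.
The rational functions
\[
u_0=F/(x_1\cdots x_n),\quad u_1=x_1,\quad\dots,\quad u_n=x_n
\]
are local coordinates at $o$ in which $F=u_0\cdots u_n$.
Fix positive real numbers $w_0,\dots,w_n$ which have sum $1$ and are linearly independent over $\Q$.
For $0<r\leq r_0$, with $r_0$ small and independent of $Q$, define subsets of this coordinate neighbourhood by
\[
\tau_r=\{\,|u_i|=r^{w_i}\text{ for all }i,\ \ u_0\cdots u_n=r\,\},\qquad
\Lambda_r=\{o\}\cup\bigcup_{0<s\leq r}\tau_s .
\]
Then $\tau_r$ is a real $n$-torus in $Y_r$, and $\Lambda_r$ is a cone over it.

\begin{lem}\label{monomial}
Let $g$ be a non-zero holomorphic germ at $o$.
Then there are $a\in\C^*$ and a monomial $u^\alpha$ such that $g/u^\alpha\to a$ uniformly on $\tau_r$ as $r\to0$.
In particular, any dense Zariski open subset of $S$ contains $\tau_r$ for all small $r$.
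\end{lem}
\begin{proof}
On $\tau_r$ we have $|u^\alpha|=r^{\alpha\cdot w}$.
The weights $\alpha\cdot w$ are pairwise distinct, and only finitely many lie below any bound.
So the term of least weight in the Taylor series of $g$ dominates the sum of all the others.
\end{proof}

\begin{lem}\label{lift}
Let $X\to S$ be a projective morphism, $S^0\subset S$ a dense open subset, $\pi\colon Z\to S^0$ a finite \'etale cover, and $\sigma\colon Z\to X$ a morphism over $S$.
Then, for small $r$, the restriction of $\sigma$ to each component of $\pi^{-1}(\tau_r)$ is null-homotopic in $X_U=X\times_SU$.
\end{lem}
\begin{proof}
We may assume that $Z$ is connected.
Embed $X$ as a closed subscheme of $S\times\P^e$, with homogeneous coordinates $z_j$.
Discard the $z_j$ that vanish identically on $Z$, and shrink $S^0$ so that the ratios of the others are units on $Z$.
By Lemma \ref{monomial}, the set $\Lambda_r-\{o\}\cong\tau_r\times(0,r]$ lies in $S^0$ for small $r$.
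Each component of its preimage has the form $\tau'\times(0,r]$, where $\tau'$ is a component of $\pi^{-1}(\tau_r)$.
It suffices to show that $\sigma(\tau'\times\{s\})$ converges to a single point of $X$ as $s\to0$.

Let $v=z_j/z_k$.
It satisfies a non-trivial equation $\sum_i g_iv^i=0$ with $g_i\in\O(S)$.
Let $a_iu^{\alpha_i}$ be the dominant terms of the non-zero $g_i$, and let $\alpha$ be the exponent of least weight among the $\alpha_i$.
Dividing the equation by $u^\alpha$, we see that every finite limit value $\lambda$ of $v$ as $s\to 0$ satisfies
\[
\sum_{\alpha_i=\alpha}a_i\lambda^i=0 .
\]
So the set of limit values of $v$ in $\P^1$ is finite.
It is also connected, being the decreasing intersection of the closures of the connected sets $v(\tau'\times(0,s])$.
Hence it is one point.
As all the ratios converge in $\P^1$, the sets $\sigma(\tau'\times\{s\})$ converge to one point of $\{o\}\times\P^e$.
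This point lies in $X$ because $X$ is closed.
\end{proof}

Since $N$ is constant on $U$, each $\nu\in N_o$ gives a class $\Lambda_r\otimes\nu\in H_{n+1}(S,Y_r;N)$.

\begin{prop}\label{generate}
Let $H'\subset H^\circ$ be a dense Zariski open subset.
Then $Q$ can be chosen so that $\varphi_r\in H'$ for all $0<r\leq r_0$ and the following holds: a sub-local system of $\HH|_{H'}$ which contains $\Lambda_r\otimes\nu$ for one $r$ and all $\nu\in N_o$ is equal to $\HH|_{H'}$.
\end{prop}
\begin{proof}
First take $Q=\ell^d$, so that $F=x_0\cdots x_n(1-\sum x_i)$.
On the open real simplex $\{x_i>0,\ \sum x_i<1\}$ the function $\log F$ is strictly concave.
It has a non-degenerate maximum at the barycenter, where $F$ takes the value $c=(n+2)^{-(n+2)}$.
We may assume that $r_0<c$.
The part of the simplex where $F\geq r_0$ is a thimble $\Delta$ of $F$ over the segment $[r_0,c]$.
Its boundary $\delta$ meets $\tau_{r_0}$ only at the point $u_i=r_0^{w_i}$.
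The intersection is transverse in $\{F=r_0\}$, since the moduli of the $u_i$ vary along $\delta$ and their arguments vary along $\tau_{r_0}$.

Now move $Q$ slightly to a general section.
Then $\varphi_t\in H'$ for all but finitely many $t$, and every singular $\varphi_t$ with $t\neq0$ is nodal.
After multiplying $Q$ by a general scalar close to $1$, no exceptional value of $t$ lies in $(0,r_0]$.
The critical point and its thimble persist, over a path close to $[r_0,c]$ which we choose inside $H'$ except for its endpoint.
We still have $\Delta\subset U$ and $\tau_{r_0}\cdot\delta=\pm1$.

The classes $\Lambda_r\otimes\nu$ are flat in $r$.
By \eqref{PL}, a sub-local system which contains them also contains $\Delta\otimes\nu$.
It extends to a sub-local system of $\HH$, because $\pi_1(H')\to\pi_1(H^\circ)$ is surjective.
We conclude by Lemma \ref{thimble}.
\end{proof}

Cycles on a very general $Y_\varphi$ are only defined over a cover of the parameter space, so we will use the proposition in the following form.

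\begin{cor}\label{cover}
Let $T\to H'$ be a surjective finite \'etale morphism, and let $Q$ be as in Proposition \ref{generate}.
Let $\mathcal K$ be a sub-local system of the pullback $\HH_T$.
Suppose that, for some $r$, we have $\Lambda_r\otimes\nu\in\mathcal K_t$ for all $\nu$ and all points $t\in T$ above $\varphi_r$.
Then $\mathcal K=\HH_T$.
\end{cor}
\begin{proof}
Apply the proposition to the sub-local system whose stalk at $\varphi$ is the intersection of the $\mathcal K_t$ over all $t$ above $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a homological statement in the setting of Section 2.

\begin{thm}\label{affine}
Let $f\colon X\to S$ be a projective morphism, and let $m=\ind(X/Y_\varphi)$ for a very general $\varphi\in H$.
Then
\[
m\,H_i(S,N)\subset f_*H_i(X,N)\qquad\text{for all }i\leq n+1.
\]
\end{thm}
\begin{proof}
We may assume that $f$ is surjective, as otherwise $m=0$.
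Multisections over the varieties $Y_\varphi$ are parametrized by countably many varieties, so those over a very general $Y_\varphi$ move in families dominating $H$.
We cut these families down and resolve their total spaces.
This gives a dense open subset $H'\subset H^\circ$, a finite \'etale cover $T\to H'$ with induced family $\Y_T\to T$, and finitely many pairs of morphisms over $S$
\[
\Y_T\xleftarrow{\ \pi_a\ }Z_a\xrightarrow{\ \sigma_a\ }X .
\]
Here $Z_a$ is smooth of relative dimension $n$ over $T$, the morphism $\pi_a$ is proper and has degree $d_a$ on each fiber, and $\sum_a c_ad_a=m$ for some integers $c_a$.
After shrinking $H'$, the homology groups below form local systems on $T$ and the maps between them are flat.
We omit the coefficients $N$.

Fix $t\in T$, and write $Y$ and $Z_{a,t}$ for the fibers.
Poincar\'e duality gives transfer maps $\pi_a^!\colon H_i(Y)\to H_i(Z_{a,t})$ with $\pi_{a*}\pi_a^!=d_a$.
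For $i\leq n$ the map $H_i(Y)\to H_i(S)$ is surjective by the proof of Lemma \ref{thimble}, and the assertion follows.

Let $i=n+1$.
As $Y$ is affine of dimension $n$, we have $H_{n+1}(Y)=0$.
So $H_{n+1}(Z_{a,t})\to H_{n+1}(S)$ is zero, and $\pi_a$ maps the first of the following exact sequences to the second:
\begin{gather*}
0\to H_{n+1}(S)\to H_{n+1}(S,Z_{a,t})\xrightarrow{\partial}H_n(Z_{a,t})\to H_n(S),\\
0\to H_{n+1}(S)\to H_{n+1}(S,Y)\xrightarrow{\partial}H_n(Y)\to H_n(S).
\end{gather*}
Hence for each $x\in H_{n+1}(S,Y)$ there is a unique $x_a\in H_{n+1}(S,Z_{a,t})$ such that
\[
\pi_{a*}x_a=d_ax,\qquad \partial x_a=\pi_a^!\,\partial x .
\]
We define
\[
\theta_t\colon H_{n+1}(S,Y)\to H_{n+1}(S,X),\qquad \theta_t(x)=\sum_a c_a\,\sigma_{a*}x_a .
\]
If $x$ comes from $H_{n+1}(S)$, then $x_a=d_ax$, and $\theta_t(x)$ is the image of $mx$.
This image vanishes exactly when $mx\in f_*H_{n+1}(X)$.
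It is therefore enough to prove that $\theta_t=0$.

The $\theta_t$ form a morphism from $\HH_T$ to a constant local system, and we apply Corollary \ref{cover} to its kernel.
The restriction of $Z_a$ over the pencil $\{\varphi_s\}\cap H'$ has dimension $n+1$, so it is finite \'etale over some dense open subset $S^0\subset S$.
Take $r$ small, $t$ above $\varphi_r$, and $x=\Lambda_r\otimes\nu$.
Then $Z_{a,t}\to Y$ is a covering over a neighbourhood of $\tau_r$.
If $\tau'\subset Z_{a,t}$ denotes the preimage of $\tau_r$, we have $\pi_a^!\partial x=[\tau']\otimes\nu$.
Since $U$ is contractible and $n\geq 1$, there are compatible isomorphisms
\[
H_{n+1}(U,\tau')\cong H_n(\tau'),\qquad H_{n+1}(U,X_U)\cong H_n(X_U).
\]
The class in $H_{n+1}(U,\tau')$ with boundary $[\tau']\otimes\nu$ has the two defining properties of $x_a$.
Thus $\sigma_{a*}x_a$ is the image of the class $\sigma_{a*}[\tau']\otimes\nu\in H_n(X_U)$.
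That class is zero by Lemma \ref{lift}.
So $\theta_t(x)=0$, as required.
\end{proof}

\begin{thm}\label{main'}
Let $B$ be a smooth connected locally closed subvariety of a projective space with $\dim B>n\geq1$.
There is an integer $d_0$ such that, for every projective morphism $f\colon X\to B$ and a very general $n$-dimensional complete intersection $Y\subset B$ of degrees at least $d_0$, the integer $\ind(X/Y)$ annihilates the kernel of
\[
f^*\colon H^i(B,M)\to H^i(X,M)
\]
for all $i\leq n+1$ and all local systems $M$ of finitely generated abelian groups.
\end{thm}
\begin{proof}
By Jouanolou's device \cite{J}, there is a torsor $B'\to B$ under a vector bundle with $B'$ affine.
Let $S\subset B'$ be a general linear section of dimension $n+1$.
It is smooth and connected, and it is generically finite over its image in $B$.
By the Lefschetz theorem for general sections \cite[Part II, 1.2]{GM}, the map $H_i(S,N)\to H_i(B,N)$ is surjective for $i\leq n+1$ and for every local system $N$ on $B$.
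Choose a smooth projective compactification $\overline S$ whose boundary has simple normal crossings and is the support of a hyperplane section.
With $d=n+2$, we are in the setting of Section 2.

For general $\varphi\in H$, the closure $Y_0\subset B$ of the image of $Y_\varphi$ has dimension $n$.
Its degree is bounded by an integer $d_0$ which does not depend on $X$.
So, for any degrees at least $d_0$, there is an intersection $Y'\subset B$ of $\dim B-n$ hypersurfaces of these degrees which coincides with $Y_0$ as a scheme near the generic point of $Y_0$.

Now fix $X$, take $\varphi$ and $Y$ very general, and put $m=\ind(X/Y)$.
As above, a zero-cycle of degree $m$ over $\C(Y)$ spreads out over a dense open subset of a finite cover of the space of equations.
Map a smooth pointed curve to this cover, so that it meets that open subset and the marked point lies above $Y'$.
The induced family is smooth over the curve at the generic point of $Y_0$.
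Its local ring there is a discrete valuation ring with residue field $\C(Y_0)$.
Specializing the zero-cycle \cite[Section 20.3]{F}, we find that $\ind(X/Y_0)$ divides $m$.
Hence $\ind(X/Y_\varphi)$ divides $m$ as well.

Theorem \ref{affine}, applied to $X\times_BS$, now gives $mH_i(B,N)\subset f_*H_i(X,N)$ for all $N$ and all $i\leq n+1$.
If $M$ is finite, take $N=\Hom(M,\Q/\Z)$.
Then $H^i(-,M)$ is the Pontryagin dual of $H_i(-,N)$, and the assertion follows.
In general, $B$ has the homotopy type of a finite complex, so $H^i(B,M)$ injects into its profinite completion $\varprojlim_k H^i(B,M/kM)$.
This reduces us to the finite case.
\end{proof}

\begin{cor}\label{ihc'}
In Theorem \ref{main'}, let $n=1$ and suppose that the general fiber of $f$ is smooth, connected and $\O$-acyclic.
If $H^2(B,M)\to H^2(X,M)$ is not injective, then $\ind(X/Y)>1$, and the integral Hodge conjecture for one-cycles fails on a smooth projective model of the generic fiber of $X\times_BY\to Y$.
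\end{cor}
\begin{proof}
The first assertion is immediate.
It implies the second by \cite[Theorem 7.6]{CTV}, according to which a family of $\O$-acyclic varieties over a curve has index one if its total space satisfies the integral Hodge conjecture for one-cycles.
\end{proof}

\begin{ex}\label{enriques}
Let $V\subset\C^{18}$ be the space of triples of ternary quadratic forms without a common zero in $\P^2$.
It is the complement of the resultant, an irreducible hypersurface of degree $12$.
Put $B=V\times(V/\C^*)$, so that $\Pic(B)=\Z/12$, generated by $\O_B(1)$.
Let $X\subset\P^2\times\P^2\times B$ be the locus of points $(x,y,a,[b])$ at which the vectors $a(x)$ and $b(y)$ are proportional.
The general fiber over $B$ is an Enriques surface \cite[Lemma 2.1]{OS1}.
Since neither vector vanishes, their ratio is an isomorphism $\O_B(1)\cong\O(1,-1)^{\otimes2}$ on $X$.
So the class of $\O_B(1)$, which is non-zero in $\Pic(B)/2\subset H^2(B,\Z/2)$, dies on $X$.
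The index over a very general curve of large degree in $B$ is therefore even.
This recovers the existence of Enriques surfaces of even index over the function field of a curve, first proved in \cite{OS2}.
\end{ex}

\begin{rem}
Suppose that $f$ is smooth with $(n-1)$-connected fibers $X_b$.
Then $X$ has a continuous section over every affine $n$-fold in $B$.
The primary obstruction to a continuous section over $B$, abelianized if $n=1$, lies in $H^{n+1}(B,H_n(X_b,\Z))$ and dies on $X$.
By Theorem \ref{main'}, its order divides the degree of every algebraic multisection over $Y$.
\end{rem}

\section{Application to regular homomorphisms}

A homomorphism $\Phi$ from $A^p(Y)$ to an abelian variety is \emph{regular} if the map $b\mapsto\Phi(\Gamma_*(b-b_0))$ is a morphism for every smooth connected pointed projective variety $(R,b_0)$ and every $\Gamma\in CH^p(R\times Y)$.

In this section $W$ is a smooth complete intersection of dimension $n+1$, where $n=2p-2$ and $p\geq3$.
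We apply Section 2 to $\overline S=W$ and a smooth divisor $D$ of degree $d$, with constant coefficients.
From now on $Y$, $Y_t$ and $\Y_T$ denote the \emph{projective} hypersurface sections and their families.
We take $d\geq n+2$ so large that the following holds.

\begin{thm}[{\cite[Theorem 4]{N}}]\label{nori}
For $d\gg0$ and every smooth morphism $T\to\P(H)$, we have $H^k(W\times T,\Y_T;\Q)=0$ for all $k\leq 2n$.
\end{thm}

Fix a countable algebraically closed field $k_0\subset\C$ over which $W$ is defined, and let $Y$ be given by a section which is generic over $k_0$.
Finitely many closed subsets of $Y$ or $W$ can always be \emph{spread out}.
That is, they are the fibers, at a $k_0$-generic point, of families over an integral $k_0$-variety $T$ which is smooth over the space of smooth sections.
We shrink $T$ over $k_0$ so that the homology groups under consideration form local systems.
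These underlie admissible variations of mixed Hodge structure \cite{Sa}.
Any two choices of $T$ are dominated by a third.

Put $L=H_{n+1}(W,Y;\Z)$.
This group is torsion-free, because $H_{n+1}(Y,\Z)=0$ and both $W$ and $Y$ have torsion-free homology.
The map $H_{n+1}(S,Y\cap S)\to L$ is surjective, since its cokernel injects into $H_{n-1}(D,D\cap Y)=0$.
So Corollary \ref{cover} holds with $L$ in place of $\HH$.

\begin{lem}\label{ext}
Let $Z_t$, $t\in T$, be a family of projective schemes of dimension at most $e$, and suppose that the groups $H^{2e-1}(Z_t,\Q)$ form a local system $V$.
Then $\Hom_T(L_\Q,V)=\Ext^1_T(L_\Q,V)=0$.
\end{lem}
\begin{proof}
Both groups inject into their analogues over a dense open subset or a finite \'etale cover, so we may pass to these freely.
Let $\widetilde Z_t$ be a resolution of the $e$-dimensional components of $Z_t$.
The kernel of $H^{2e-1}(Z_t)\to H^{2e-1}(\widetilde Z_t)$ is a quotient of $H^{2e-2}$ of a projective scheme of dimension at most $e-1$, so it has finite monodromy.
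By the hard and weak Lefschetz theorems, $H^{2e-1}(\widetilde Z_t,\Q)$ embeds in $H^1(C_t,\Q)$ for a smooth projective family of curves $g\colon\mathcal C\to T$.
Since $R^1g_*\Q$ is semisimple, we are reduced to the cases $V=\Q$ and $V=R^1g_*\Q$.

Let $\mathcal F$ be the complex on $T$ which computes the relative cohomology of the pairs $(W,Y_t)$.
Its cohomology sheaves vanish in degrees at most $n$, and the one in degree $n+1$ is $L_\Q^\vee$.
Thus $H^i(T,L_\Q^\vee\otimes V)$ injects into $H^{n+1+i}(T,\mathcal F\otimes V)$ for $i=0,1$.
For $V=\Q$ the latter group is $H^{n+1+i}(W\times T,\Y_T)$.
For $V=R^1g_*\Q$ it is a direct summand of $H^{n+2+i}(W\times\mathcal C,\Y_{\mathcal C})$, because $Rg_*\Q$ is the sum of its shifted cohomology sheaves.
As $n+3\leq2n$, these groups vanish by Theorem \ref{nori}.
\end{proof}

Let $Z\subset Y$ be a closed subset of dimension at most $p-1$.
We put
\[
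K_Z=H_{n+1}(Y,Y-Z;\Z)\cong H^{2p-3}(Z,\Z),\qquad E_Z=H_{n+1}(W,Y-Z;\Z).
\]

\begin{prop}\label{split}
The sequence $0\to K_Z\to E_Z\to L\to0$ is exact.
After spreading out $Z$, there is a unique section $s_Z\colon L_\Q\to E_{Z,\Q}$ which is flat over $T$.
It is a morphism of mixed Hodge structures, and it maps $L$ into $E_Z/\tors$.
\end{prop}
\begin{proof}
The sequence is that of the triple $(W,Y,Y-Z)$.
It is exact on the left because $H_{n+2}(W,Y)\to K_Z$ factors through $H_{n+1}(Y)=0$.

Choose a subvariety $T_1\subset T$ which is finite \'etale over a dense open subset $H'\subset H^\circ$, and choose the pencil as in Proposition \ref{generate}.
The sets $Z_t$, for $t\in T_1$ above the pencil, sweep out a subset of $W$ of dimension at most $p$.
Let $S^0\subset S$ be a dense open subset which is disjoint from it and from $\{PQ=0\}$.
For small $r$ we have $\tau_r\subset S^0$.
So at every $t\in T_1$ above $\varphi_r$, the cone $\Lambda_r$ defines a class $\widetilde\Lambda_r\in E_{Z_t}$ lifting $\Lambda_r\in L$.
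By Corollary \ref{cover}, the map $E_Z\to L$ is surjective.

Lemma \ref{ext} gives the existence and uniqueness of $s_Z$.
More precisely, it shows that $\Hom_T(L_\Q,E_{Z,\Q})\to\Hom_T(L_\Q,L_\Q)$ is bijective.
By the theorem of the fixed part \cite{SZ,Sa}, this map is a morphism of mixed Hodge structures.
Hence the preimage $s_Z$ of the identity is a morphism of mixed Hodge structures.

It remains to prove integrality.
The elements of $L$ which $s_Z$ maps into $E_Z/\tors$ form a sub-local system.
By Corollary \ref{cover}, it suffices to show that
\begin{equation}\label{cone}
s_Z(\Lambda_r)=\widetilde\Lambda_r .
\end{equation}
Equivalently, $\widetilde\Lambda_r$ should pair to zero with the annihilator $G\subset H^{n+1}(W,Y-Z;\Q)$ of the image of $s_Z$.
This annihilator is a sub-variation isomorphic to $H^{2p-1}_Z(Y,\Q)$, whose Hodge types are among $(p-1,p)$, $(p,p-1)$ and $(p,p)$.
Since $n>p$, the $n$-th step of its Hodge filtration is zero.
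The same holds for its limit mixed Hodge structure along any branch of $T_1$ above the pencil, as $r\to0$.
So that limit has no non-zero morphism to $\Q(-n)$.
The pairing with $\widetilde\Lambda_r$ factors through the restriction map
\[
H^{n+1}(W,Y_r-Z_t)\to H^{n+1}(W,Y_r\cap S^0),
\]
which is a morphism of variations.
Therefore \eqref{cone} follows from the next lemma.
\end{proof}

\begin{lem}\label{limit}
Let $S^0\subset S-\{PQ=0\}$ be a dense open subset.
Pairing with $\Lambda_r$ defines a morphism from the limit mixed Hodge structure of $H^{n+1}(W,Y_t\cap S^0;\Q)$ at $t=0$ to $\Q(-n)$.
\end{lem}
\begin{proof}
We use mixed Hodge modules \cite{Sa}.
Let $j\colon S^0\to W\times\A^1$ be the graph of $F$.
Let $\mathcal G$ be the cone of $\Q\to Rj_*\Q$ shifted by $[-1]$, and let $\Psi$ denote nearby cycles at $0\in\A^1$.
Since $W$ is proper, the limit in question is $H^{n+1}(W,\Psi\mathcal G)$.
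Restriction to $o$ maps it to
\[
H^{n+1}\big((\Psi\mathcal G)_o\big)=H^n\big((\Psi Rj_*\Q)_o\big).
\]
This is the $n$-th cohomology of the intersection of $S^0$ with the Milnor fiber of $F$ at $o$.
Pairing with $\Lambda_r$ is this restriction followed by evaluation on $\tau_r$.

Let $g$ be a non-zero germ of a regular function at $o$ which vanishes on $W-S^0$.
Take a regular subdivision of the positive orthant which refines the normal fan of the Newton polyhedron of $g$ in the coordinates $u_i$.
It defines a toric modification of a Zariski neighbourhood of $o$.
The vector $w$ lies in the interior of a maximal cone, as its entries are linearly independent over $\Q$.
Hence the tori $\tau_r$ converge to the corresponding point $y$ of the modification.
In the toric coordinates at $y$, the function $g$ is a monomial times a unit, and $F$ is a monomial involving every coordinate.
So the Milnor fiber of $F$ at $y$ lies over $S^0$.
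It is homotopy equivalent to a disjoint union of $n$-tori, one of which is $\tau_r$, and its $n$-th cohomology is a sum of copies of $\Q(-n)$.
Evaluation on $\tau_r$ is the pullback to the stalk of nearby cycles at $y$, followed by the projection to one of these copies.
All these maps are morphisms of mixed Hodge structures.
\end{proof}

Since $L$ is torsion-free, the section $s_Z$ determines a retraction $E_Z/\tors\to K_Z/\tors$.
We compose it with the natural map $H_{n+1}(W,\Z)\to E_Z$ and dualize.
The result is a morphism of \emph{integral} mixed Hodge structures
\[
\mu_Z\colon H^{2p-1}_Z(Y,\Z)\to H^{2p-1}(W,\Z).
\]
Rationally, $\mu_Z$ is the unique flat section of $H^{n+1}(W,Y-Z)\to H^{n+1}(Y,Y-Z)$, followed by the natural map to $H^{n+1}(W)$.
By uniqueness, $\mu_Z$ does not depend on $T$ and is compatible with enlarging $Z$.

\begin{thm}\label{reg'}
Suppose that $\psi^p_W\colon A^p(W)\to J^p(W)$ is surjective.
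Then there is a regular homomorphism $\Phi\colon A^p(Y)\to J^p(W)$ such that $\Phi(z|_Y)=\psi^p_W(z)$ for all $z\in A^p(W)$.
In particular, $\Phi$ is surjective.
\end{thm}
\begin{proof}
By the hypothesis, $J^p(W)$ is an abelian variety.
For an integral mixed Hodge structure $V$, write $J(V)=\Ext^1_{\mathrm{MHS}}(\Z,V)$.
We use the Abel--Jacobi map with supports, as in \cite{Su}.
Let $z$ be a codimension $p$ cycle on $Y$ which is supported on a set $Z$ as above and is homologous to zero on $Z$.
The localization sequence for the support of $z$ defines a class
\[
AJ_Z(z)\in J\big(H^{2p-1}_Z(Y,\Z(p))\big)=J\big(H_{2p-3}(Z,\Z(2-p))\big).
\]
This class is additive in $z$, commutes with proper push-forward, and vanishes if $z$ is rationally equivalent to zero on $Z$ \cite[Section 9]{Ja}.
An algebraically trivial cycle on $Y$ is homologous to zero on some $Z$, and a rationally trivial one is rationally trivial on some $Z$.
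As the $\mu_Z$ are compatible, the formula
\[
\Phi(z)=J(\mu_Z)\big(AJ_Z(z)\big)
\]
defines a homomorphism $A^p(Y)\to J^p(W)$.

We next prove regularity.
Let $(R,b_0)$ and $\Gamma$ be as in the definition, and put $h(b)=\Phi(\Gamma_*(b-b_0))$.
Suppose first that $R$ is a curve.
We may assume that $\Gamma$ is a subvariety dominating $R$; let $\widetilde\Gamma$ be a resolution and $Z$ its image in $Y$.
Then $h$ is the composite $R\to\Pic^0(\widetilde\Gamma)\to J^p(W)$.
The second map is induced by $H_{2p-3}(\widetilde\Gamma)\to H_{2p-3}(Z)$ followed by $\mu_Z$, which is a morphism of Hodge structures.
So $h$ is a morphism.

Now let $\dim R\geq2$.
Fix $b_1\in R$ whose image generates a Zariski dense subgroup of $\Alb(R)$.
Given $b\in R$, take a very general complete intersection curve $C$ of large degree through $b_0$, $b_1$ and $b$.
By the case of curves, $h|_C$ is induced by a homomorphism $\Alb(C)\to J^p(W)$.
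The kernel of $\Alb(C)\to\Alb(R)$ is connected by the Lefschetz theorem.
It has no non-zero homomorphism to the fixed abelian variety $J^p(W)$, because the vanishing homology has no invariants under any finite index subgroup of the monodromy group.
So the homomorphism factors through $\Alb(R)$.
The induced map $\Alb(R)\to J^p(W)$ is determined by $h(b_1)$, hence is independent of $b$.
Thus $h$ is a morphism.

Finally let $z\in A^p(W)$.
Applying the moving lemma to a family of cycles over a curve, we may assume that $z$ is homologous to zero on a closed subset $Z'\subset W$ of dimension at most $p$, and that $z$ and $Z'$ meet $Y$ properly.
Put $Z=Z'\cap Y$, and spread out both $Z$ and $Z'$.
The restriction $\rho\colon H^{n+1}_{Z'}(W)\to H^{n+1}_Z(Y)$ factors as
\[
H^{n+1}(W,W-Z')\to H^{n+1}(W,Y-Z)\to H^{n+1}(Y,Y-Z).
\]
Rationally, the first arrow differs from the composite of $\rho$ with the flat section by a flat map to $L_\Q^\vee$.
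The transpose of this difference lies in $\Hom_T(L_\Q,H^{2p-1}(Z',\Q))$, which is zero by Lemma \ref{ext}.
Since $H^{2p-1}(W,\Z)$ is torsion-free, $\mu_Z\circ\rho$ is the map that forgets supports.
The localization sequences are compatible with restriction to $Y$, so
\[
\Phi(z|_Y)=J(\mu_Z\circ\rho)\big(AJ_{Z'}(z)\big)=\psi^p_W(z). \qedhere
\]
\end{proof}

\begin{cor}\label{four'}
Let $Y\subset\P^6$ be a very general complete intersection of type $(3,d)$ with $d\gg0$.
Then $A^3(Y)$ has a regular homomorphism onto an abelian variety of dimension $21$, while the targets of the Abel--Jacobi map and of Walker's lift are both zero.
\end{cor}
\begin{proof}
Let $W$ be the cubic fivefold containing $Y$.
Its intermediate Jacobian has dimension $21$, and $\psi^3_W$ is surjective by a theorem of Collino \cite{Co}.
So Theorem \ref{reg'} applies.
On the other hand, $H^5(Y,\Z)=0$.
\end{proof}

\begin{rem}
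A surjective regular homomorphism is surjective on torsion \cite{K}.
Hence the torsion subgroup of $A^3(Y)$ surjects onto $(\Q/\Z)^{42}$, although $H^5(Y,\Q/\Z)=0$.
\end{rem}

The same phenomenon occurs in every codimension $p\geq3$.
If $W\subset\P^{2p+1}$ is a smooth intersection of two quadrics, then $\psi^p_W$ is surjective and $J^p(W)$ is the Jacobian of a hyperelliptic curve of genus $p$; all such curves arise \cite{R}.
So every hyperelliptic Jacobian of dimension $p$ is a regular quotient of $A^p(Y)$ for some smooth complete intersection $Y$ of type $(2,2,d)$ and even dimension $2p-2$.

\end{document}
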